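\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\kk}{\Bbbk}
\newcommand{\MC}{\mathsf{MC}}
\newcommand{\MCQ}{\widetilde{\mathsf{MC}}}
\newcommand{\gauge}{\mathsf{G}}
\renewcommand{\exp}{\mathsf{exp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tensor}{\otimes}
\newcommand{\ctensor}{\mathbin{\widehat{\otimes}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Delooping the exponential group by Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We simplify the proof of Berglund's theorem that the Maurer--Cartan space of a complete dg Lie algebra deloops its exponential group. The main point is a closed formula, consisting of one Baker--Campbell--Hausdorff product, for a gauge transformation that carries the initial vertex of a Maurer--Cartan simplex to the simplex itself. The formula is verified by applying a contraction to the Maurer--Cartan equation. It also gives an explicit comparison with Kan's loop group.
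\end{abstract}

\maketitle

\section{Introduction}
A complete dg Lie algebra $L$ determines a simplicial set $\MC_\bullet(L)$, the Maurer--Cartan space of Hinich \cite{Hinich} and Getzler \cite{Getzler}, and a simplicial group $\exp_\bullet(L)$. Berglund \cite[Theorem 5.2]{Berglund} proved, with no boundedness or finiteness assumptions, that the components of $\MC_\bullet(L)$ are orbits of a contractible simplicial gauge group, and that the component of $\tau$ is a classifying space for $\exp_\bullet(L_\tau)$. This note gives a simpler proof of the whole of that result, which is Theorem \ref{thm:main} below.

The substance of the theorem is that every simplex of $\MC_\bullet(L)$ is gauge equivalent to a constant one. The usual proofs find the gauge transformation by removing obstructions one filtration step at a time, or by solving a differential equation. Here we write it down. Let $\iota$ be contraction with a constant vector field, and adjoin the Lie derivative $\theta=d\iota+\iota d$ to the dg Lie algebra of $L$-valued forms. If $\beta$ is a Maurer--Cartan form, then the gauge action of $\theta$ translates $\beta$, by Taylor's formula, whereas the gauge action of $\theta+\iota\beta$ fixes $\beta$. Hence
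$$e^{\theta}e^{-\theta-\iota\beta}$$
translates $\beta$, and it is an ordinary gauge transformation because the two terms $\pm\theta$ cancel.

This observation replaces both the Goldman--Millson lemma and the Poincar\'e lemma in \cite{Berglund}. The extension lemma for polynomial forms is not needed either, because multiplication by a coordinate contracts the gauge group. We take for granted only that the gauge action is a group action, which the statement of the theorem presupposes, and the textbook facts on simplicial coset spaces in Proposition \ref{prop:cosets}.

\section{The gauge action}
We work over a field $\kk$ of characteristic zero. Complexes are unbounded and differentials have degree $+1$. A dg Lie algebra $L$ is \emph{complete} if it is given subcomplexes $L=F^1L\supseteq F^2L\supseteq\cdots$ with $[F^pL,F^qL]\subseteq F^{p+q}L$ and $L=\varprojlim L/F^rL$. In particular, the lower central series makes any nilpotent dg Lie algebra complete.

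Put $\MC(L)=\{\tau\in L^1 \mid d\tau+\tfrac12[\tau,\tau]=0\}$. For $\tau\in\MC(L)$, replacing $d$ by $d_\tau=d+[\tau,-]$ gives a complete dg Lie algebra $L_\tau$. For a complete Lie algebra $\mathfrak g$, we write $\exp(\mathfrak g)$ for the set $\mathfrak g$ with the Baker--Campbell--Hausdorff product
$$x*y=\log(e^xe^y)=x+y+\tfrac12[x,y]+\cdots.$$
The group $\gauge(L)=\exp(L^0)$ acts on $\MC(L)$ from the left by
\begin{equation}\label{eq:gauge}
x\cdot\tau=\tau-\varphi(\ad_x)(d_\tau x),\qquad \varphi(z)=\frac{e^z-1}{z},
\end{equation}
see \cite[\S4.3]{BFMT}. The action groupoid is the \emph{Deligne groupoid}, and $\MCQ(L)$ denotes the set of orbits.

\begin{lemma}\label{lemma:gauge}
Let $x\in L^0$ and $\tau\in\MC(L)$.
\begin{enumerate}
\item $x\cdot\tau=\tau$ if and only if $d_\tau x=0$.
\item If $dx=0$, then $x\cdot\tau=e^{\ad_x}\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\varphi$ is a unit of $\kk[[z]]$ and $\ad_x$ raises the filtration, $\varphi(\ad_x)$ is invertible. This gives (1). For (2), substitute $d_\tau x=-\ad_x\tau$ in \eqref{eq:gauge}.
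\end{proof}

\section{Translation of polynomial forms}
Let $\Omega_n$ be the commutative dg algebra of polynomial forms in $t_0,\ldots,t_n$, subject to $\sum t_i=1$ and $\sum dt_i=0$. An order-preserving map $\sigma\colon[m]\to[n]$ acts by $\sigma^*t_j=\sum_{\sigma(i)=j}t_i$. We eliminate $t_0$, so that $\Omega_n$ is free on $t=(t_1,\ldots,t_n)$ and $dt=(dt_1,\ldots,dt_n)$, and the origin is the zeroth vertex. For a complete dg Lie algebra $L$, put
$$\Omega_n(L)=\Omega_n\ctensor L=\varprojlim_r\, \Omega_n\tensor (L/F^rL).$$
We regard $L$ as the subalgebra of constant forms, and write $\alpha(0)\in L$ for the result of setting $t=dt=0$ in $\alpha\in\Omega_n(L)$.

Introduce a second set of coordinates $u=(u_1,\ldots,u_n)$, and let $A=\kk[t,dt,u,du]$. Let $\iota$ be the derivation of $A$ of degree $-1$ with
$$\iota(du_i)=t_i,\qquad \iota(u_i)=\iota(t_i)=\iota(dt_i)=0.$$
The derivation $\theta=d\iota+\iota d$ commutes with $d$ and satisfies
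$$\theta(u_i)=t_i,\qquad \theta(du_i)=dt_i,\qquad \theta(t_i)=\theta(dt_i)=0.$$
Call the number of factors $u_i$ and $du_i$ in a monomial its \emph{weight}. Then $d$ preserves weight, while $\iota$ and $\theta$ lower it by one. So $e^\theta$ is a well-defined algebra automorphism, and its values on the generators show that it is the substitution $u\mapsto u+t$, $du\mapsto du+dt$. This is Taylor's formula.

Acting on the first factor, $\iota$ and $\theta$ are derivations of the Lie algebra $A\tensor L$, and $\theta=d\iota+\iota d$ holds there too. We may therefore form the dg Lie algebra
$$\kk\theta\ltimes(A\tensor L),\qquad |\theta|=0,\quad d\theta=0,\quad [\theta,y]=\theta(y)\ \text{ for } y\in A\tensor L.$$

\begin{proposition}\label{prop:formula}
Let $L$ be a complete dg Lie algebra and let $\alpha\in\MC(\Omega_n(L))$. The series
\begin{equation}\label{eq:formula}
g(\alpha)=\Big(\theta*\big(-\theta-\iota\,\alpha(u)\big)\Big)\Big|_{u=du=0}
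\end{equation}
is finite modulo each $F^rL$ and defines an element of degree zero in $\Omega_n(L)$ such that
$$g(\alpha)\cdot\alpha(0)=\alpha.$$
\end{proposition}

\begin{proof}
The series \eqref{eq:gauge} and \eqref{eq:formula} are compatible with the projections $L/F^{r+1}L\to L/F^rL$, so we may assume that $F^rL=0$. Put $\beta=\alpha(u)\in\MC(A\tensor L)$.

We first check finiteness. Let $V\subseteq A\tensor L$ be the subcomplex of elements of weight at most $m$, where $m$ is chosen so that $\beta\in V$. Then also $\iota\beta\in V$. An iterated bracket of $p\geq1$ elements of $V$ and $q$ copies of $\theta$ lies in $A\tensor F^pL$ and has weight at most $pm-q$, so it vanishes unless $p<r$ and $q\leq pm$. Thus $\theta$ and $V$ generate a nilpotent dg Lie subalgebra of $\kk\theta\ltimes(A\tensor L)$, and we compute in this subalgebra.

Since $[\beta,\theta]=-d\iota\beta-\iota d\beta$ and $\iota[\beta,\beta]=-2[\beta,\iota\beta]$, we have
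\begin{equation}\label{eq:cartan}
d_\beta(\theta+\iota\beta)=[\beta,\theta]+d\iota\beta+[\beta,\iota\beta]=-\iota\big(d\beta+\tfrac12[\beta,\beta]\big)=0.
\end{equation}
By the two parts of Lemma \ref{lemma:gauge}, the element $x=\theta*(-\theta-\iota\beta)$ therefore satisfies
$$x\cdot\beta=\theta\cdot\beta=e^\theta\beta=\alpha(u+t).$$
Now $x$ is $-\iota\beta$ plus a sum of brackets, so it lies in $A\tensor L$. Hence we may apply to this equation the morphism $A\tensor L\to\Omega_n\tensor L$ that sets $u=du=0$. The result is $g(\alpha)\cdot\alpha(0)=\alpha$.
\end{proof}

\begin{remark}
That some gauge transformation takes $\alpha(0)$ to $\alpha$ is well known. Hinich \cite[\S8.2]{Hinich-coalg} treats nilpotent $L$ by means of a differential equation, and Voronov \cite{Voronov} proves a smooth version with multiplicative integrals. Fiorenza--Manetti \cite[Appendix A]{FM} compare gauge and homotopy equivalence by obstruction theory, and Guan \cite{Guan} does so with model categories. Berglund \cite[Lemmas 2.2, 3.1 and 5.1]{Berglund} builds the transformation by successive approximation, using the acyclicity of $\ker(\Omega_n\to\kk)$ at each step. In the proof above there is no equation to solve and no cohomology to compute, and the only series are those in the definition of the gauge group and its action.

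The ingredients have precedents. Equation \eqref{eq:cartan} is the fact that a flat covariant derivative commutes with the Lie derivative given by Cartan's formula. The automorphism $e^{d\iota+\iota d}$ is familiar from the cylinder of a Sullivan algebra \cite[\S2.2]{FOT}, which Guan applies to the Chevalley--Eilenberg algebra of $L$. Expressing an ordered exponential through ordinary exponentials, after adjoining a generator of translations, is a device from mathematical physics \cite{Suzuki,BCEP}. Our contribution is to combine these into the proof of Proposition \ref{prop:formula}, which we have not found in the literature.
\end{remark}

\section{The delooping theorem}
The \emph{Maurer--Cartan space}, the \emph{simplicial gauge group} and the \emph{exponential group} of a complete dg Lie algebra $L$ are
$$\MC_\bullet(L)=\MC\big(\Omega_\bullet(L)\big),\quad \gauge_\bullet(L)=\gauge\big(\Omega_\bullet(L)\big),\quad \exp_\bullet(L)=\exp\big(Z^0\Omega_\bullet(L)\big),$$
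where $Z^0$ denotes cocycles of total degree zero. The second acts levelwise on the first. We identify a vertex with its degeneracies, which are constant forms.

We use the following classical facts; see \cite[\S\S7, 17, 18, 21]{May} or \cite[\S\S V.2--V.4]{GJ}.

\begin{proposition}\label{prop:cosets}
Let $H$ be a simplicial subgroup of a simplicial group $G$. Then $G/H$ is a Kan complex, and $G\to G/H$ is a principal $H$-bundle and a Kan fibration. If $G$ is contractible, then this bundle is universal, so that $G/H\simeq BH$ and $H\simeq\Omega(G/H)$. \hfill$\square$
\end{proposition}

\begin{lemma}\label{lemma:contractible}
$\gauge_\bullet(L)$ is contractible.
\end{lemma}

\begin{proof}
An $n$-simplex of $\Delta^1$ is a map $\sigma\colon[n]\to[1]$, and it determines the function $\sigma^*t_1\in\Omega_n^0$. Multiplication by this function,
$$\Delta^1\times\gauge_\bullet(L)\to\gauge_\bullet(L),\qquad(\sigma,x)\mapsto(\sigma^*t_1)\,x,$$
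is a simplicial homotopy from the constant map $0$ to the identity.
\end{proof}

\begin{theorem}[{Berglund \cite[Theorem 5.2]{Berglund}}]\label{thm:main}
The following hold for every complete dg Lie algebra $L$.
\begin{enumerate}
\item $\MC_\bullet(L)$ is a Kan complex, and it decomposes as
$$\MC_\bullet(L)=\bigsqcup_{[\tau]\in\MCQ(L)}\gauge_\bullet(L)\tau.$$
The orbit $\gauge_\bullet(L)\tau$ is the path component $\MC_\bullet(L)_\tau$ of $\tau$. Thus the identity of $\MC(L)$ induces a natural bijection $\pi_0\MC_\bullet(L)\cong\MCQ(L)$.

\item For each $\tau\in\MC(L)$, the map $\gauge_\bullet(L)\to\MC_\bullet(L)_\tau$, $x\mapsto x\cdot\tau$, is a universal principal $\exp_\bullet(L_\tau)$-bundle. Consequently,
$$\MC_\bullet(L)_\tau\simeq B\exp_\bullet(L_\tau),\qquad \Omega\MC_\bullet(L)_\tau\simeq\exp_\bullet(L_\tau).$$

\item The map induced by the action,
$$\gauge_\bullet(L)\times_{\gauge(L)}\MC(L)\to\MC_\bullet(L),$$
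is an isomorphism precisely when $L=L^{\geq0}$. In that case $\MC_\bullet(L)$ has the weak homotopy type of the nerve of the Deligne groupoid.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:formula}, the orbits of the vertices cover $\MC_\bullet(L)$. Gauge equivalent vertices have the same orbit. Conversely, if $x\cdot\tau=x'\cdot\tau'$ in $\MC_n(L)$, then $x(0)\cdot\tau=x'(0)\cdot\tau'$ in $\MC(L)$. This proves the decomposition in (1). Lemma \ref{lemma:gauge}(1), applied to each $\Omega_n(L)$, identifies the stabilizer of $\tau$ and gives
$$\gauge_\bullet(L)\tau\cong\gauge_\bullet(L)/\exp_\bullet(L_\tau).$$
By Lemma \ref{lemma:contractible} and Proposition \ref{prop:cosets}, this is a connected Kan complex and the base of a universal $\exp_\bullet(L_\tau)$-bundle with total space $\gauge_\bullet(L)$. This proves (1) and (2).

The map in (3) is the disjoint union, over $[\tau]\in\MCQ(L)$, of the projections
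$$\gauge_\bullet(L)/\exp_0(L_\tau)\to\gauge_\bullet(L)/\exp_\bullet(L_\tau).$$
So it is an isomorphism if and only if $Z^0\Omega_n(L_\tau)$ consists of constant forms for all $n$ and $\tau$. If $0\neq y\in L^{-k}$ with $k\geq1$, then this fails for $n=k$ and $\tau=0$, because the cocycle $d(t_1dt_2\cdots dt_k\tensor y)$ has the non-zero component $dt_1\cdots dt_k\tensor y$. If $L=L^{\geq0}$, then an element $x$ of degree zero lies in $\Omega_n^0\ctensor L^0$, and the component of $d_\tau x$ in $\Omega_n^1\ctensor L^0$ is $\sum_i dt_i\,\partial x/\partial t_i$, so cocycles are constant. In this case (1) and (2) give
$$\MC_\bullet(L)\simeq\bigsqcup_{[\tau]\in\MCQ(L)}B\exp_0(L_\tau).$$
By Lemma \ref{lemma:gauge}(1), the right-hand side is the nerve of a skeleton of the Deligne groupoid.
\end{proof}

\begin{remark}
The use of the contractible group $\gauge_\bullet(L)$ goes back to Hinich, who compares $\MC_\bullet(L)$ with a simplicial Deligne groupoid for nilpotent $L$ in \cite[\S3]{Hinich-def}; see also \cite[\S8.2]{Hinich-coalg}. The passage from orbits and stabilizers to the theorem follows \cite{Berglund}. Both \cite{Hinich-def} and \cite{Berglund} deduce Lemma \ref{lemma:contractible} from the contractibility of each $\Omega_\bullet^k$. We have used instead the folklore observation that an edge from $0$ to $1$ in a simplicial ring contracts every module over it, which applies directly to completed tensor products.
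\end{remark}

\section{Relation to Kan's loop group}
The comparison with Quillen's functor in \cite[\S8]{Berglund} uses Theorem \ref{thm:main} through a natural weak equivalence from the Kan loop group $G\MC_\bullet(L)$ to $\exp_\bullet(L)$. As a by-product, \eqref{eq:formula} provides a formula for such a map. We assume that $L^1=0$, as is the case in that application, so that $0$ is the only vertex of $\MC_\bullet(L)$.

\begin{corollary}
If $L$ is a complete dg Lie algebra with $L^1=0$, then
$$\kappa\colon\MC_n(L)\to\exp_{n-1}(L),\qquad\kappa(\alpha)=\big(-g(\partial_0\alpha)\big)*\partial_0g(\alpha),$$
is a twisting function, natural in $L$. The associated homomorphism $G\MC_\bullet(L)\to\exp_\bullet(L)$ is a weak equivalence.
\end{corollary}

\begin{proof}
The degeneracies and the faces $\partial_i$ with $i>0$ act by linear substitutions in $t_1,\ldots,t_n$. Making the same substitution in $t$ and in $u$ commutes with $d$ and $\iota$, so $g$ commutes with these simplicial operators. Since $g(\alpha)\cdot0=\alpha$, this says that $g$ is a pseudo-cross section of the principal bundle $\gauge_\bullet(L)\to\MC_\bullet(L)$. Therefore $\kappa$ is a twisting function, and $(h,\alpha)\mapsto g(\alpha)*h$ identifies the twisted product $\exp_\bullet(L)\times_\kappa\MC_\bullet(L)$ with $\gauge_\bullet(L)$, see \cite[\S18]{May}. The homomorphism associated to $\kappa$ is then the map on fibres of a map from Kan's principal $G\MC_\bullet(L)$-bundle to this bundle, over the identity of $\MC_\bullet(L)$. Both total spaces are contractible, by \cite[\S26]{May} and Lemma \ref{lemma:contractible}, so it is a weak equivalence. Naturality is clear from \eqref{eq:formula}.
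\end{proof}

\end{document}
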